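\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tree}{\mathfrak{t}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title{Counting complexity of classical solutions of the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamura, Ota, R\"osnick and Ziegler showed that following a particle in a polynomial-time computable velocity field of class $C^k$ can be hard for the whole counting hierarchy. We show that for an ideal fluid the first level of counting is enough. If a classical solution of the Euler equations on $\T^d$ has polynomial-time computable initial vorticity, then its flow, its velocity and its vorticity are computable in polynomial time with a $\SP$ oracle, on any compact interval of existence. No additional regularity is assumed. \par
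This bound is optimal: there is a smooth polynomial-time computable velocity field on $\T^2$ whose evolution at time $1$ is $\SP$-hard. Thus the Euler equations preserve polynomial-time computability if and only if $\FP=\SP$. With a body force of class $C^k$, they become hard for the counting hierarchy in three dimensions.
\end{abstract}

\section{Introduction}

We study the cost of computing the solutions of the incompressible Euler equations
\begin{equation} \label{Euler}
\left\{ \begin{array}{l}
\partial_t u + u\cdot\nabla u + \nabla p = 0, \qquad \dv u = 0, \\
u(0,x)=u_0(x),
\end{array} \right.
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, $d\geq 2$. Throughout, $T>0$ is rational and $u_0$ has zero mean, which is a choice of Galilean frame. A \emph{classical solution} is a field $u\in C([0,T];C^1(\T^d))$ which satisfies \eqref{Euler} in the sense of distributions, with a periodic pressure. Since $-\Delta p=\tr\big((Du)^2\big)$, the fields $\nabla p$ and $\partial_t u$ are then continuous. The vorticity and the flow are defined by
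\begin{equation*}
\omega := Du-Du^{T}, \qquad X(t,a)=a+\int_0^t u(s,X(s,a))\,ds ,
\end{equation*}
where $(Du)_{il}=\partial_l u_i$. We write $\omega_0=\omega(0,\cdot)$, and $X^{-1}(t,\cdot)$ for the inverse of the diffeomorphism $X(t,\cdot)$ of $\R^d$. \par

Cost is measured in the bit model of Ko and Friedman, see \cite{Ko,KORZ}. Recall that $\FP$ is the class of discrete functions computable in polynomial time, and that a function is in $\SP$ if it counts the witnesses of polynomial length of a polynomial-time predicate. Iterating the counting operation gives the counting hierarchy $\CH$, and $\mathsf{P}^{\SP}\subset\CH\subset\PSPACE$. Both inclusions are believed to be strict. Let $f$ be a function on a compact box with rational vertices; the space variable of a periodic problem is taken in $[0,1]^d$.
\begin{itemize}
\item $f$ has a \emph{polynomial modulus} if, for some polynomial $\mu$ and all $n$, $|x-y|\leq 2^{-\mu(n)}$ implies $|f(x)-f(y)|\leq 2^{-n}$.
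\item $f$ is \emph{polynomial-time computable} if it has a polynomial modulus and some algorithm, given a rational point $x$ and an integer $n$, returns $f(x)$ up to $2^{-n}$ in time polynomial in $n$ and in the length of $x$. It is \emph{computable in $\FP^{\SP}$} if the same holds for an algorithm that may call a $\SP$ function as an oracle.
\item $f$ is \emph{hard} for a complexity class if each problem in that class can be solved in polynomial time by an algorithm that may ask for such approximations of $f$.
\end{itemize}
In this model the basic operations of analysis have been matched with complexity classes:
\begin{itemize}
\item integration corresponds to $\SP$, even for smooth integrands, by a theorem of Friedman \cite{Friedman} (see also \cite[Chapter 5]{Ko}), and so does the Poisson equation \cite{KSZ};
\item Lipschitz ordinary differential equations correspond to $\PSPACE$, by a theorem of Kawamura \cite{Kawamura};
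\item for linear evolution systems, Koswara, Pogudin, Selivanova and Ziegler \cite{KPSZ} obtained, under hypotheses on a difference scheme, a $\PSPACE$ bound in general and a $\SP$ bound for periodic problems with constant coefficients. The first bound is already attained by a transport equation with variable velocity.
\end{itemize}

Much less is known for nonlinear equations. Their study from the point of view of computability is one of the problems listed by Pour-El and Richards \cite{PR}. Sun, Zhong and Ziegler \cite{SZZ} proved that local strong solutions of the Navier--Stokes equations in a square are computable, without a bound on the cost. Recently Bazhenov, Mustafa and Tesfahun \cite{BMT} answered the complexity question of \cite{KPSZ} for the cubic Klein--Gordon equation on the circle, where the answer is $\SP$. Their upper bound covers one-dimensional semilinear systems with \emph{constant} transport velocities. For variable velocities there is the following obstruction.

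\begin{Theorem}[\cite{KORZ}] \label{ThKORZ}
For each $k\geq1$ there is a polynomial-time computable function $g\in C^k([0,1]\times[-1,1])$ such that the solution $h:[0,1]\to[-1,1]$ of $h'=g(t,h)$, $h(0)=0$, is $\CH$-hard. For $k=1$ it can be made $\PSPACE$-hard.
\end{Theorem}

In \eqref{Euler} the transport velocity is the unknown, and nothing regularizes it. One might therefore expect the Euler equations to be at least as hard as the equations of Theorem \ref{ThKORZ}. Our main result shows that they are no harder than integration.

\begin{Theorem} \label{ThUpper}
Let $d\geq2$ and let $u$ be a classical solution of \eqref{Euler} on $[0,T]\times\T^d$. If $\omega_0$ is polynomial-time computable, then $X$, $X^{-1}$, $u$, $Du$ and $\nabla p$, as functions of time and space, are computable in $\FP^{\SP}$.
\end{Theorem}

The class $\SP$ cannot be lowered, even for smooth data observed at a single time.

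\begin{Theorem} \label{ThLower}
There is a divergence-free field $u_0\in C^\infty(\T^2)$ of zero mean, polynomial-time computable together with each of its derivatives, such that the smooth solution $u$ of \eqref{Euler} has a $\SP$-hard profile $x\mapsto u(1,x)$.
\end{Theorem}

A planar solution is also a solution in any higher dimension, and the derivatives of a smooth polynomial-time computable function are polynomial-time computable. The two theorems therefore give the following classification.

\begin{Corollary}
For each $d\geq2$ the following statements are equivalent.
\begin{enumerate}
\item $\FP=\SP$.
\item Every classical solution of \eqref{Euler} with polynomial-time computable initial vorticity is polynomial-time computable.
\item For every smooth solution on $[0,1]\times\T^d$ with $u_0$ polynomial-time computable, $u(1,\cdot)$ is polynomial-time computable.
\end{enumerate}
\end{Corollary}

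To our knowledge, neither bound was known for the Euler equations. We add some comments.
\begin{itemize}
\item Theorem \ref{ThUpper} applies to every polynomial-time computable vorticity. Indeed, Lemma \ref{LemSpace} below shows that $u_0$ then lies in the Besov space $B^1_{\infty,1}$. So a classical solution exists for a short time in any dimension \cite{PP}, and for all times when $d=2$ \cite{Vishik,HK}.
\item The proof rests on the analyticity in time of the trajectories. For H\"older or Sobolev vorticities this goes back to Serfati \cite{Serfati}, see also \cite{Shnirelman,CVW}. We use a variant of the recursion of Frisch and Zheligovsky \cite{FZ,ZF}, in spaces large enough to contain all polynomial-time computable functions. We sum the Taylor series outside its disc of convergence by a conformal map, as Sundman did for three bodies \cite{Sundman}; see \cite{Muller} for analytic continuation in polynomial time. Expansions over trees are turned into counting problems in \cite{BMT} as well, in the semilinear setting.
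\item The absence of a force is essential. Section \ref{SecForce} shows that with a polynomial-time computable force of class $C^k$ the solution can be $\CH$-hard.
\item As in \cite{KPSZ,BMT}, the solution and $T$ are fixed, and the algorithm may depend on them. There is thus no conflict with the Turing complete Euler flows of \cite{CMPP}, which use unbounded time and a specially built metric.
\end{itemize}

\section{Proof of Theorem \ref{ThUpper}}

In this section $u$ is a solution as in Theorem \ref{ThUpper}. Constants and polynomials may depend on $u$, $T$ and $d$.

\subsection{Preliminary material}

\noindent
{\bf Two closure rules.} The following facts hold with or without the oracle. First, a composition of computable functions is computable. Second, suppose that $f$ is computable and that $\partial_i f$ has a polynomial modulus in the $i$-th variable, uniformly in the others. Then $\partial_i f$ is computable, because it is uniformly within $2^{-n}$ of a one-sided difference quotient with step $2^{-\mathrm{poly}(n)}$. \par
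\ \par
\noindent
{\bf Function spaces.} Let $\chi$ be a smooth radial function, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $j\geq0$ let $S_j$ be the Fourier multiplier on $\T^d$ with symbol $\chi(2^{-j}q)$, $q\in\Z^d$. Set $S_j=0$ for $j<0$ and $\Delta_j=S_j-S_{j-1}$. We use the standard multiplier and commutator estimates for these blocks \cite[Chapter 2]{BCD}. For $0<\delta\leq1$, let $B_\delta$ be the space of complex scalar, vector or matrix functions such that
\begin{equation*}
\|f\|_\delta:=\sup_{j\geq0}\lambda_j\|\Delta_jf\|_{L^\infty}<\infty, \qquad \lambda_j:=2^{j^\delta}.
\end{equation*}
Observe that $\lambda_j\leq\lambda_{j+1}\leq2\lambda_j$ and $\sum_j\lambda_j^{-1}<\infty$. \par
We define two operators on matrix fields by
\begin{equation*}
\widehat{\mathcal{R}A}(q)=\widehat A(q)\frac{qq^T}{|q|^2},\qquad
\widehat{\mathcal{K}A}(q)=\widehat A(q)\frac{q}{2\pi i|q|^2},
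\end{equation*}
both being zero at $q=0$. For a periodic vector field $v$ of zero mean we have $\widehat{Dv}=2\pi i\,\widehat v\,q^T$, and hence
\begin{equation} \label{divcurl}
v=\mathcal{K}Dv,\qquad Dv=\mathcal{R}\big(Dv-Dv^T+(\dv v)I\big).
\end{equation}

\begin{Lemma} \label{LemSpace}
The space $B_\delta$ embeds in $C^0$, and the product, $\mathcal R$ and $\mathcal K$ are bounded on it. The elements of a bounded subset of $B_\delta$ have a common polynomial modulus. Conversely, a periodic function with a polynomial modulus belongs to $B_\delta$ for all small $\delta$.
\end{Lemma}

\begin{proof}
The embedding follows from $\sum\lambda_j^{-1}<\infty$. The operators $\mathcal R$ and $\mathcal K$ are bounded in $L^\infty$ on each block, uniformly in $j$. For the product we use Bony's decomposition
\begin{equation} \label{Bony}
fg=\sum_kS_{k-3}f\,\Delta_kg+\sum_k\Delta_kf\,S_{k-3}g+\sum_k\sum_{|k'-k|\leq2}\Delta_{k'}f\,\Delta_kg .
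\end{equation}
After applying $\Delta_j$, only $|k-j|\leq3$ contributes to the first two sums, and only $k\geq j-5$ to the third. Hence
\begin{equation*}
\|\Delta_j(fg)\|_{L^\infty}\leq C\|f\|_\delta\|g\|_\delta\Big(\lambda_j^{-1}+\sum_{k\geq j-5}\lambda_k^{-2}\Big)\leq C\lambda_j^{-1}\|f\|_\delta\|g\|_\delta .
\end{equation*}
Let $m_f$ be the modulus of continuity of $f$. Having a polynomial modulus means that $m_f(2^{-s})\leq C2^{-s^\gamma}$ for some $\gamma\in(0,1]$ and all $s\geq0$. Bernstein's inequality for the blocks $j\leq J$ gives
\begin{equation*}
m_f(2^{-2J})\leq C\|f\|_\delta\Big(2^{-J}+\sum_{j>J}\lambda_j^{-1}\Big)\leq C\|f\|_\delta\,2^{-J^\delta/2}.
\end{equation*}
Conversely, for $j\geq1$ the kernel of $\Delta_j$ has zero integral. Splitting it at distance $2^{-j/2}$ gives $\|\Delta_jf\|_{L^\infty}\leq Cm_f(2^{-j/2})+C2^{-j/2}\|f\|_{L^\infty}$. So $f\in B_\delta$ for $\delta<\gamma$.
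\end{proof}

From now on we fix $\delta\leq1/2$ such that $\omega_0\in B_{2\delta}$. By \eqref{divcurl}, $Du_0=\mathcal R\omega_0\in B_\delta$. This regularity is propagated by the equation.

\begin{Proposition} \label{PropProp}
We have $\sup_{0\leq t\leq T}\|Du(t)\|_\delta<\infty$.
\end{Proposition}

The proof is a standard paradifferential argument, and it is given in the Appendix. \par
\ \par
\noindent
{\bf The equation in Lagrangian variables.} Put
\begin{equation*}
F:=DX-I,\qquad G:=(DX)^{-1}-I,\qquad V:=\partial_tF .
\end{equation*}
For a pair $U=(F,G)$ and a matrix $V$, define the bilinear expression
\begin{equation*}
Q(U;V):=V^TF-F^TV-\tr(GV)\,I .
\end{equation*}

\begin{Lemma} \label{LemCauchy}
The flow satisfies $X-a=\mathcal KF$, $F(0)=0$ and
\begin{equation} \label{Lag}
V=\mathcal R\big(\omega_0+Q(U;V)\big),\qquad G=-F-GF .
\end{equation}
\end{Lemma}

\begin{proof}
The field $v:=\partial_tX=u(t,X)$ is of class $C^1$, with $Dv=V$ and $\partial_tv=-\nabla p(t,X)$. It has zero mean, since $X(t,\cdot)$ preserves the measure. So $X-a$ has zero mean, and $X-a=\mathcal KF$. Next,
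\begin{equation*}
\partial_t(DX^Tv)=\nabla\big(\tfrac12|v|^2-p(t,X)\big),
\end{equation*}
so that $DX^Tv-u_0$ is a gradient. We take the antisymmetric part of its derivative. The second derivatives of $X$ cancel, as one sees by mollifying $X$, and we obtain Cauchy's invariants $DX^TV-V^TDX=\omega_0$. This reads
\begin{equation*}
V-V^T=\omega_0+V^TF-F^TV .
\end{equation*}
Moreover $Du(t,X)=V(I+G)$ has zero trace, so $\tr V=-\tr(GV)$. The first equation in \eqref{Lag} now follows from \eqref{divcurl}. The second one is $(I+G)(I+F)=I$.
\end{proof}

\noindent
{\bf An expansion over trees.} For $s\in[0,1]$ and pairs $U=(F,G)$, $U'=(F',G')$, let
\begin{equation*}
\mathcal B_s(U,U'):=\big(s\mathcal RQ(U;F'),\ -s\mathcal RQ(U;F')-GF'\big).
\end{equation*}
For an arbitrary matrix field $W\in B_\delta$ we define $U_k[W]=(F_k[W],G_k[W])$ by
\begin{equation} \label{rec}
U_1:=(\mathcal RW,-\mathcal RW),\qquad U_k:=\sum_{j=1}^{k-1}\mathcal B_{j/k}(U_{k-j},U_j)\quad(k\geq2),
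\end{equation}
and we set $\xi_k[W]:=\mathcal KF_k[W]$. Comparing powers of $t$ shows that $\sum_{k\geq1}t^kU_k[\omega_0]$ is a formal solution of \eqref{Lag}. \par
Let $\mathcal T_k$ be the set of planar binary trees with $k$ leaves. It has at most $4^k$ elements, and each is coded by a word of length at most $2k$. Unfolding \eqref{rec} gives
\begin{equation} \label{trees}
U_k[W]=\sum_{\tree\in\mathcal T_k}U_\tree(W,\dots,W).
\end{equation}
Here $U_\tree=(F_\tree,G_\tree)$ is the $k$-linear map which places $(\mathcal RW_i,-\mathcal RW_i)$ at the $i$-th leaf and applies $\mathcal B_{j/l}$ at each inner node, where $l$ is the number of leaves below the node and $j$ the number below its right child. By Lemma \ref{LemSpace}, the maps $\mathcal B_s$ are bounded on $B_\delta$ uniformly in $s$, so the norm of $U_\tree$ is at most $C^k$. Consequently there is $C_0$ such that, whenever $\|W\|_\delta,\|W'\|_\delta\leq M$,
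\begin{align}
\|U_k[W]\|_\delta+\|\xi_k[W]\|_{L^\infty}&\leq(C_0M)^k, \label{bound}\\
\|\xi_k[W]-\xi_k[W']\|_{L^\infty}&\leq kC_0^kM^{k-1}\|W-W'\|_\delta . \label{lip}
\end{align}

\begin{Proposition} \label{PropHol}
There are $\rho,M_0>0$ such that, for every $a$, the map $t\mapsto X(t,a)-a$ extends holomorphically to
\begin{equation*}
\mathcal D:=\{t\in\C:\ \operatorname{dist}(t,[0,T])<\rho\},
\end{equation*}
with modulus at most $M_0$. Its Taylor series at $0$ is $\sum_{k\geq1}t^k\xi_k[\omega_0](a)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{PropProp} there is $M\geq1$ with $\|\omega(t)\|_\delta\leq M$ on $[0,T]$. Fix $t_0\in[0,T]$, and let $X^{t_0}(s,\cdot)$ be the flow from time $t_0$ to time $t_0+s\in[0,T]$. Lemma \ref{LemCauchy} applies to this flow, for both signs of $s$, with $\omega(t_0)$ in place of $\omega_0$. Call $U=(F,G)$ and $V$ the corresponding fields. Let
\begin{equation*}
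\tilde U=(\tilde F,\tilde G):=\sum_{k\geq1}s^kU_k[\omega(t_0)],\qquad \tilde V:=\partial_s\tilde F .
\end{equation*}
By \eqref{bound}, for $|s|\leq(2C_0M)^{-1}$ this series converges in $B_\delta$, it solves the same system, and $\|\tilde V\|_{L^\infty}\leq C$. Given $\varepsilon\in(0,1)$, we can choose $\rho\leq(2C_0M)^{-1}$, independent of $t_0$, such that $F,G,\tilde F,\tilde G$ are bounded by $\varepsilon$ for $|s|<\rho$. Now
\begin{equation*}
G-\tilde G=(I+G)(\tilde F-F)(I+\tilde G),\qquad
V-\tilde V=\mathcal R\big(Q(U;V-\tilde V)+Q(U-\tilde U;\tilde V)\big).
\end{equation*}
As $\mathcal R$ is bounded on $L^2$, we get
\begin{equation*}
\|V-\tilde V\|_{L^2}\leq C\varepsilon\|V-\tilde V\|_{L^2}+C\|F-\tilde F\|_{L^2}.
\end{equation*}
We fix $\varepsilon$ with $C\varepsilon\leq1/2$. Gronwall's lemma then gives $F=\tilde F$. Applying $\mathcal K$ and using $X(t_0+s,a)=X^{t_0}(s,X(t_0,a))$, we find
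\begin{equation*}
X(t_0+s,a)=X(t_0,a)+\sum_{k\geq1}s^k\,\xi_k[\omega(t_0)]\big(X(t_0,a)\big).
\end{equation*}
For fixed $a$, the last series is holomorphic in the complex disc $|s|<\rho$, where it is bounded by $1$. If two of these discs, with different centers in $[0,T]$, intersect, their intersection contains a subinterval of $[0,T]$. So the extensions agree there, and they define the required function on $\mathcal D$.
\end{proof}

\noindent
{\bf Sampling the data.} For integers $N,L\geq1$, let $\mathcal J$ be the set of pairs $\iota=(q,y)$ with $q\in\Z^d$, $|q|_\infty<N$, and $y\in\{0,1/L,\dots,(L-1)/L\}^d$. We set
\begin{equation*}
P_\iota(x):=L^{-d}\prod_{i=1}^d\Big(1-\frac{|q_i|}N\Big)\,\omega_0(y)\,e^{2\pi iq\cdot(x-y)},\qquad P:=\sum_{\iota\in\mathcal J}P_\iota .
\end{equation*}

\begin{Lemma} \label{LemSample}
There are polynomials $\pi_1,\pi_2$ with coefficients in $\mathbb N$ such that, for every $m\geq1$, the choice $N=2^{\pi_1(m)}$, $L=2^{\pi_2(m)}$ gives $\|P-\omega_0\|_\delta\leq2^{-m}$.
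\end{Lemma}

\begin{proof}
Let $\omega^N$ be the convolution of $\omega_0$ with the product of $d$ Fej\'er kernels of order $N$. This kernel is nonnegative with mass one, so $\|\omega^N-\omega_0\|_{2\delta}\leq2\|\omega_0\|_{2\delta}$. Its mass outside the cube $|x|_\infty\leq N^{-1/2}$ is $O(N^{-1/2})$. Since $2j^\delta\leq j^{2\delta}+1$, we have $\|f\|_\delta^2\leq C\|f\|_{L^\infty}\|f\|_{2\delta}$ for every $f$. Therefore
\begin{equation*}
\|\omega^N-\omega_0\|_\delta^2\leq C\big(m_{\omega_0}(\sqrt d\,N^{-1/2})+N^{-1/2}\big).
\end{equation*}
Next, $P$ is obtained from $\omega^N$ by replacing the Fourier coefficients of $\omega_0$ with Riemann sums. Each coefficient changes by at most $C(m_{\omega_0}(\sqrt d/L)+N/L)$. There are $O(N^d)$ of them, and $\lambda_j\leq2^j\leq CN$ on the blocks concerned. Hence
\begin{equation*}
\|P-\omega^N\|_\delta\leq CN^{d+1}\big(m_{\omega_0}(\sqrt d/L)+N/L\big).
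\end{equation*}
As $\omega_0$ has a polynomial modulus, we conclude by choosing first $\pi_1$ and then $\pi_2$.
\end{proof}

\subsection{Core of the proof}

Let rational $t\in[0,T]$ and $a\in[0,1]^d$ be given, together with $n\geq1$. We first compute $X(t,a)$ up to $2^{-n}$, and then deduce the other functions. \par
\ \par
\noindent
{\bf 1. Reduction to $O(n)$ Taylor coefficients at time $0$.} We fix once and for all rational numbers $\kappa\in(0,\rho/2)$ and $\theta\in(0,1)$ such that $T<-\kappa\log(1-\theta)<T+\kappa$, and we put
\begin{equation*}
\phi(z):=-\kappa\log(1-\theta z).
\end{equation*}
For $|z|<1$ we have $|\operatorname{Im}\phi|<\kappa\pi/2$ and $-\kappa<\operatorname{Re}\phi<T+\kappa$. So $\phi$ maps the unit disc into $\mathcal D$. Moreover $t=\phi(z_t)$, where
\begin{equation*}
0\leq z_t:=\frac{1-e^{-t/\kappa}}\theta\leq r:=\frac{1-e^{-T/\kappa}}\theta<1 .
\end{equation*}
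Let $\gamma_{j,k}$ be the coefficient of $z^j$ in $\phi(z)^k$. It vanishes for $j<k$, and $|\gamma_{j,k}|\leq(T+\rho)^k$ by Cauchy's estimate. By Proposition \ref{PropHol}, the function $X(\phi(z),a)-a$ is holomorphic and bounded by $M_0$ in the unit disc. Its $j$-th Taylor coefficient is $\sum_{k=1}^j\gamma_{j,k}\xi_k[\omega_0](a)$. Truncating at order $K$ gives
\begin{equation} \label{trunc}
\Big|X(t,a)-a-\sum_{k=1}^Kc_k(t)\,\xi_k[\omega_0](a)\Big|\leq\frac{M_0r^{K+1}}{1-r},\qquad c_k(t):=\sum_{j=k}^K\gamma_{j,k}z_t^j .
\end{equation}
We take $K$ to be a fixed multiple of $n$, so that the error is at most $2^{-n-2}$. Note that $|c_k(t)|\leq K(T+\rho)^k$. The $\gamma_{j,k}$ are rational and are found in polynomial time by multiplying truncated series. So $c_k(t)$ can be approximated in time polynomial in $n$, in the length of $t$ and in the number of digits required. \par
\ \par
\noindent
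{\bf 2. Reduction to a finite sum.} We replace $\omega_0$ in \eqref{trunc} by the trigonometric polynomial $P$ of Lemma \ref{LemSample}. By \eqref{lip} this changes the sum by at most $C^K2^{-m}$, which is at most $2^{-n-2}$ when $m$ is a suitable fixed multiple of $n$. By \eqref{trees} and multilinearity, $X(t,a)-a$ is then within $2^{-n-1}$ of
\begin{equation} \label{bigsum}
\sum_{k=1}^K\ \sum_{\tree\in\mathcal T_k}\ \sum_{\iota_1,\dots,\iota_k\in\mathcal J}c_k(t)\,\operatorname{Re}\big(\mathcal KF_\tree(P_{\iota_1},\dots,P_{\iota_k})\big)(a).
\end{equation}
Since $K$, $\log N$ and $\log L$ are polynomial in $n$, an index $(k,\tree,\iota_1,\dots,\iota_k)$ is coded by a word of polynomial length $\ell$. To words which are not codes we attach the term $0$. \par
\ \par
\noindent
{\bf 3. Counting.} We claim that a single term of \eqref{bigsum} can be computed up to $2^{-s}$ in time polynomial in $n$, $s$ and the lengths of $t$ and $a$. Each $P_\iota$ is a single Fourier mode, and $\mathcal B_{j/l}$ sends two single modes to a single mode, whose frequency is the sum of the two frequencies. So each node of $\tree$ carries an integer frequency of size at most $CKN$ and a pair of matrices. At a leaf these matrices are bounded, and they are approximated in polynomial time because $\omega_0$ is polynomial-time computable. At an inner node they are bilinear functions of the matrices of the two children, with explicit, uniformly bounded rational coefficients. Thus errors at the leaves are amplified by a factor at most $C^K$. It is enough to approximate the leaves with $s+O(K)$ digits and to evaluate the tree in exact rational arithmetic. As the tree has at most $2K$ nodes, all the numbers have polynomial length. Finally we apply the symbol of $\mathcal K$, evaluate one exponential at $a$, take the real part and multiply by $c_k(t)$. This proves the claim. \par
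Fix a coordinate and take $s=\ell+n+d+1$. For each word $e\in\{0,1\}^\ell$ we obtain in polynomial time an integer $E(e)$, such that $2^{-s}E(e)$ is within $2^{-s}$ of that coordinate of the term indexed by $e$. The numbers
\begin{equation*}
\#\{(e,b):\ b\in\Z,\ 0\leq b<E(e)\}\quad\text{and}\quad\#\{(e,b):\ b\in\Z,\ 0\leq b<-E(e)\}
\end{equation*}
are $\SP$ functions of $(t,a,n)$, with $n$ written in unary. Their difference is $\sum_eE(e)$. So two oracle calls give this coordinate of \eqref{bigsum} up to $2^{-n-d-1}$, and $2d$ calls give $X(t,a)$ up to $2^{-n}$. Since $X$ is Lipschitz, it is computable in $\FP^{\SP}$. \par
\ \par
\noindent
{\bf 4. Return to Eulerian variables.} Let $A$ be an integer which bounds the Lipschitz constants of $X(t,\cdot)$ and $X^{-1}(t,\cdot)$ for all $t\in[0,T]$. We compute $a^*=X^{-1}(t,x)$ by successive refinement, starting from the point $x$, which is at a bounded distance from $a^*$. Suppose that we know $a_j$ with $|a_j-a^*|\leq2^{-j}$. Take a rational grid, of cardinality bounded independently of $j$, which is $2^{-j}/(8A^2)$-dense in this ball around $a_j$. At each grid point evaluate $|X(t,\cdot)-x|$ up to $2^{-j}/(8A)$, and let $a_{j+1}$ be a point where the computed value is least. Then $|X(t,a_{j+1})-x|\leq3\cdot2^{-j}/(8A)$, and so $|a_{j+1}-a^*|\leq2^{-j-1}$. As $X^{-1}$ is Lipschitz in $(t,x)$, it is computable in $\FP^{\SP}$. \par
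By Proposition \ref{PropHol}, each time derivative of $X$ is bounded on $[0,T]\times\R^d$. The closure rules show that $\partial_tX$ and $\partial_t^2X$ are computable in $\FP^{\SP}$, and hence so are
\begin{equation*}
u(t,x)=\partial_tX\big(t,X^{-1}(t,x)\big),\qquad\nabla p(t,x)=-\partial_t^2X\big(t,X^{-1}(t,x)\big).
\end{equation*}
Finally $Du(t,\cdot)$ has a polynomial modulus, uniformly in $t$, by Proposition \ref{PropProp} and Lemma \ref{LemSpace}. So $Du$ is computable in $\FP^{\SP}$ too, and Theorem \ref{ThUpper} is proved. \qed

\section{Proof of Theorem \ref{ThLower}}

Following Friedman and Ko \cite{Friedman,Ko}, we encode the assignments of a formula by small bumps. Here the bumps are moved by the fluid, and each cluster of bumps feels the velocity induced by all the others. We shall locate a cluster by means of markers, and then isolate it by a contour integral. \par
We identify $\R^2$ with $\C$, and write $z=x_1+ix_2$, $u=u_1+iu_2$, $\bar\partial=\frac12(\partial_1+i\partial_2)$ and $\partial=\frac12(\partial_1-i\partial_2)$. The scalar vorticity $\zeta=\partial_1u_2-\partial_2u_1$ is transported by the flow, and $\bar\partial\bar u=-i\zeta/2$. We denote by $\D(c,r)$ the open disc with center $c$ and radius $r$.

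\subsection{The initial data}

\noindent
{\bf The counting problem.} We read a binary word $w$ of length $n\geq1$ as a Boolean formula in at most $n$ variables, and an integer $0\leq y<2^n$ as an assignment. Let $s(w,y)=1$ if $y$ satisfies $w$, and $s(w,y)=-1$ otherwise (in particular if $w$ is not a formula). The sum
\begin{equation*}
\Gamma(w):=\sum_{0\leq y<2^n}s(w,y)
\end{equation*}
is even. Deciding whether $\Gamma(w)\geq0$ is the majority problem for formulas. By binary search, polynomially many such decisions compute any $\SP$ function \cite[Chapter 17]{AB}. So it suffices to find the sign of the odd integer $\Gamma(w)+1$. \par
\ \par
\noindent
{\bf Position of the clusters.} Let $\eta=2^{-7}$ and $r_n=4^{-n-2}$. For $w=w_1\cdots w_n$ set
\begin{equation*}
c_w:=\sum_{l=1}^nw_lr_l+ir_n,\qquad\D_w:=\D(c_w,\eta r_n).
\end{equation*}
Centers of different words of length $n$ are at least $r_n$ apart. The imaginary parts of centers of words of lengths $n<n'$ differ by at least $3r_n/4$. It follows that $\D(c_w,r_n/2)$ meets no $\D_{w'}$ with $w'\neq w$. It is also contained in $\D(0,1/8)$. If $w'$ is obtained by appending one letter to $w$, then $|c_{w'}-c_w|\leq r_n$. \par
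\ \par
\noindent
{\bf The stream function.} Fix a polynomial-time computable $\chi_0\in C_c^\infty(\D(0,1))$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $\D(0,1/2)$, see \cite[Lemma 3.6]{Ko}. Let
\begin{equation*}
\varphi(z):=(1-|z|^2/4)\chi_0(z),\qquad I_\varphi:=\int\varphi>0,\qquad\varphi_{c,\sigma}(z):=\sigma^{-2}\varphi\Big(\frac{z-c}\sigma\Big).
\end{equation*}
Then $\Delta\varphi_{c,\sigma}=-\sigma^{-4}$ on $\D(c,\sigma/2)$. With $\rho_n=\eta r_n/2$, $\sigma_n=2^{-n-1}\rho_n$ and $c_{w,y}=c_w+\rho_n+(2y+1)\sigma_n$, we define
\begin{equation*}
\psi_w:=2^{-n^2}\Big(\varphi_{c_w,\rho_n}+\sum_{0\leq y<2^n}s(w,y)\,\varphi_{c_{w,y},\sigma_n}\Big).
\end{equation*}
The first bump is the marker. The $2^n+1$ bumps have disjoint supports in $\D_w$, and
\begin{equation} \label{mass}
\int\psi_w=2^{-n^2}I_\varphi(\Gamma(w)+1),\qquad\int|\psi_w|=2^{-n^2}I_\varphi(2^n+1).
\end{equation}
Finally let
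\begin{equation*}
\psi:=-x_1x_2\,\chi_0(4z)+\sum_w\psi_w,
\end{equation*}
extended periodically. Since $\|\psi_w\|_{C^k}\leq C_k2^{-n^2+3(k+2)n}$ and the supports are disjoint, $\psi$ is smooth. Each of its derivatives is polynomial-time computable. Indeed, for an accuracy $2^{-m}$ only the lengths $n\leq m+C_k$ matter. For each such $n$, at most one bump is nonzero at a given point, and it is found from the binary digits of that point. \par
Let $u$ be the global smooth solution of \eqref{Euler} with $u_0=2i\bar\partial\psi=(-\partial_2\psi,\partial_1\psi)$. On $\D(c_w,r_n/2)$ we have
\begin{equation} \label{local}
u_0=\bar z+2i\bar\partial\psi_w,\qquad\zeta(0,\cdot)=\Delta\psi_w .
\end{equation}
We shall prove that $u(\tau,\cdot)$ is $\SP$-hard for a small rational $\tau>0$. Theorem \ref{ThLower} then follows by considering the solution $\tau u(\tau t,x)$.

\subsection{Reading the solution}

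As $\tau\to0$ we have $X(\tau,\cdot)=\mathrm{Id}+\tau u_0+O(\tau^2)$ in $C^1$. By \eqref{local}, $\bar\partial u_0(c_w)\to1$ as the length of $w$ tends to infinity. We can therefore fix $\tau$ such that the smooth map $Y:=X(\tau,\cdot)$ satisfies
\begin{equation} \label{strain}
\operatorname{Lip}(Y-\mathrm{Id})\leq\eta,\qquad\operatorname{Re}\,(\partial Y\,\bar\partial Y)(c_w)\geq\tau/2\ \text{ for all long enough }w .
\end{equation}
Let $b_w:=Y(c_w)$ and $H_n:=2^{-n^2}\rho_n^{-4}$. From $\zeta(\tau,Y)=\zeta(0,\cdot)$, \eqref{local} and the first bound in \eqref{strain}, we get
\begin{align}
\zeta(\tau,z)&=-H_n&&\text{if }|z-b_w|\leq\rho_n/4, \label{plateau}\\
\zeta(\tau,z)&=0&&\text{if }2\eta r_n\leq|z-b_w|\leq r_n/3. \label{moat}
\end{align}
We now suppose that approximations of $u(\tau,\cdot)$ are available. Difference quotients then give approximations of $\zeta(\tau,\cdot)$ in polynomial time. \par
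\ \par
\noindent
{\bf 1. Locating a cluster.} We compute a rational point $z_w$ with $|z_w-b_w|\leq2\eta r_n$, by induction along the prefixes of $w$. For the two words of length one, such points are stored in the algorithm. Suppose that $z_w$ is known, and let $w'$ be $w$ followed by one letter. By \eqref{strain}, the point $z':=z_w+c_{w'}-c_w$ satisfies
\begin{equation*}
|z'-b_{w'}|\leq3\eta r_n=12\eta r_{n+1}.
\end{equation*}
Consider the points of the lattice $(\rho_{n+1}/4)\Z^2$ which lie in $\D(z',13\eta r_{n+1})$. Their number is bounded. All of them are within $25\eta r_{n+1}<r_{n+1}/3$ of $b_{w'}$, and at least one is within $\rho_{n+1}/4$ of $b_{w'}$. We evaluate $\zeta(\tau,\cdot)$ at these points up to $H_{n+1}/4$, which requires $O(n^2)$ digits. By \eqref{plateau}, some computed value has modulus at least $H_{n+1}/2$, and we take for $z_{w'}$ a point where this happens. Then $\zeta(\tau,z_{w'})\neq0$, so \eqref{moat} gives $|z_{w'}-b_{w'}|<2\eta r_{n+1}$. \par
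\ \par
\noindent
{\bf 2. Computing a moment.} Set
\begin{equation*}
M_w:=\oint_{|z-z_w|=r_n/8}\bar u(\tau,z)\,(z-z_w)^2\,dz .
\end{equation*}
By \eqref{moat}, $\bar u(\tau,\cdot)$ is holomorphic near the annulus $r_n/16\leq|z-z_w|\leq r_n/4$. So on the circle of integration
\begin{equation*}
\bar u(\tau,z)(z-z_w)^3=\sum_{j\in\Z}\alpha_j\Big(\frac{z-z_w}{r_n/8}\Big)^j,\qquad|\alpha_j|\leq C2^{-|j|},
\end{equation*}
with $C$ independent of $w$, and $M_w=2\pi i\alpha_0$. The average of this function over $J$ equally spaced points is $\sum_l\alpha_{lJ}=\alpha_0+O(2^{-J})$. As $u(\tau,\cdot)$ is Lipschitz, these points can be replaced by rational approximations. Hence $M_w$ is computed up to $2^{-n^2-n}$ in polynomial time, from $O(n^2)$ values of $u(\tau,\cdot)$. \par
\ \par
\noindent
{\bf 3. The sign of the moment.} By Stokes' formula,
\begin{equation*}
M_w=\int_{\D(z_w,r_n/8)}\zeta(\tau,z)\,(z-z_w)^2\,dx_1\,dx_2 .
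\end{equation*}
The preimage of this disc under $Y$ contains $\D_w$ and is contained in $\D(c_w,r_n/2)$. We change variables by the area-preserving map $Y$, use \eqref{local}, and integrate by parts:
\begin{equation*}
M_w=\int\Delta\psi_w\,(Y-z_w)^2=\int\psi_w\,\big(8\,\partial Y\,\bar\partial Y+2(Y-z_w)\Delta Y\big).
\end{equation*}
On $\D_w$ the last factor equals $8(\partial Y\,\bar\partial Y)(c_w)+O(r_n)$, uniformly in $w$. By \eqref{mass},
\begin{equation*}
M_w=2^{-n^2}I_\varphi\Big(8\,(\Gamma(w)+1)\,(\partial Y\,\bar\partial Y)(c_w)+O(2^nr_n)\Big).
\end{equation*}
Now $2^nr_n\to0$ and $|\Gamma(w)+1|\geq1$. In view of \eqref{strain}, for all large $n$ the number $\operatorname{Re}M_w$ has the sign of $\Gamma(w)+1$, and its modulus is at least $2^{-n^2}I_\varphi\tau$. Step 2 then determines this sign. The finitely many remaining words are handled by a table. Theorem \ref{ThLower} follows. \qed

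\section{A concluding remark}
\label{SecForce}

Existence and stability proofs for \eqref{Euler} usually apply without change when a regular force $f$ is added to the right-hand side. The proof of Theorem \ref{ThUpper} does not, because a force can destroy the analyticity of the trajectories. The next statement shows that the theorem itself fails in the presence of a force, unless $\CH=\mathsf P^{\SP}$.

\begin{Proposition}
Let $k\geq1$. There are polynomial-time computable fields $u_0\in C^{k+1}(\T^3)$ and $f\in C^k([0,1]\times\T^3)$ such that the Euler equations with force $f$ have a $\CH$-hard classical solution on $[0,1]\times\T^3$ with initial velocity $u_0$.
\end{Proposition}

\begin{proof}
Take $g$ of class $C^{k+2}$ and $h$ as in Theorem \ref{ThKORZ}. Extend $g$ across $y=\pm1$ by a reflection of finite order, cut it off, and divide the space variable by $8$. We obtain a polynomial-time computable $\tilde g\in C^{k+2}([0,1]\times\T)$, vanishing for $1/4\leq|x_1|\leq1/2$, whose flow $Z_t$ satisfies $Z_t(0)=h(t)/8$. The planar field
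\begin{equation*}
v:=\Big(\tilde g(t,x_1)\cos2\pi x_2,\ -\frac1{2\pi}\,\partial_1\tilde g(t,x_1)\sin2\pi x_2\Big)
\end{equation*}
is divergence free. As in \cite{DM}, we add a passive third component. Let $\vartheta$ solve $\partial_t\vartheta+v\cdot\nabla\vartheta=0$ with $\vartheta(0,x)=\sin2\pi x_1$. Then $u=(v,\vartheta)$, which does not depend on $x_3$, is a classical solution with $p=0$ and $f=(\partial_tv+v\cdot\nabla v,0)$. The closure rules show that $u_0$, $\omega_0$ and $f$ are polynomial-time computable. \par
The line $x_2=0$ is invariant, and on it $\vartheta=\sin(2\pi Z_t^{-1}(x_1))$. The maps $Z_t$ are uniformly bi-Lipschitz from $[-1/4,1/4]$ onto itself. On this interval $\vartheta(t,x_1,0)$ thus has the sign of $x_1-h(t)/8$, and modulus at least $c|x_1-h(t)/8|$. An approximate value of $\vartheta$ therefore either gives this sign, or shows that $x_1$ is already close to $h(t)/8$. Bisection recovers $h(t)$ from $u$ in polynomial time.
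\end{proof}

Our method does not cover Yudovich solutions with a polynomial-time computable velocity and a vorticity which is merely bounded, since Proposition \ref{PropProp} is not available for them. We do not know whether they are computable in $\FP^{\SP}$.

\section*{Appendix. Proof of Proposition \ref{PropProp}}

We adapt the usual Besov estimate \cite[Chapter 7]{BCD} to the weights $\lambda_j$. Let $\Lambda:=\sup_t\|Du(t)\|_{L^\infty}$, $u_k:=\Delta_ku$ and $\beta_k:=\|u_k\|_{L^\infty}$. Since $u$ has zero mean, $2^k\beta_k$ is comparable to $\|\Delta_kDu\|_{L^\infty}$, and in particular $\beta_k\leq C\Lambda2^{-k}$. By \eqref{Bony} and $\dv u=0$,
\begin{equation*}
u\cdot\nabla u=\sum_k\big(A_k+A_k'+\dv E_k\big),
\end{equation*}
where
\begin{equation*}
A_k:=S_{k-3}u\cdot\nabla u_k,\qquad A_k':=u_k\cdot\nabla S_{k-3}u,\qquad E_k:=\sum_{|k'-k|\leq2}u_k\otimes u_{k'} .
\end{equation*}
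We have $\|A_k'\|_{L^\infty}\leq C\Lambda\beta_k$ and $\|E_k\|_{L^\infty}\leq C\Lambda2^{-k}\beta_k$. For $j\geq10$,
\begin{equation*}
\Delta_j\sum_kA_k-S_{j-3}u\cdot\nabla u_j=\sum_{|k-j|\leq3}\Big([\Delta_j,S_{k-3}u]\cdot\nabla u_k+(S_{k-3}u-S_{j-3}u)\cdot\nabla\Delta_ju_k\Big).
\end{equation*}
Each term on the right is bounded by $C\Lambda\beta_k$, by the commutator estimate $\|[\Delta_j,f]g\|_{L^\infty}\leq C2^{-j}\|\nabla f\|_{L^\infty}\|g\|_{L^\infty}$ and the bound on the blocks of $u$. \par
For the pressure we use $\nabla p=-\nabla\Delta^{-1}\dv(u\cdot\nabla u)$. The functions $\dv A_k=\dv A_k'=\tr(DS_{k-3}u\,Du_k)$ are bounded by $C\Lambda2^k\beta_k$, and $\nabla\Delta^{-1}\Delta_j$ has norm $O(2^{-j})$ on $L^\infty$. The operators $\Delta_j\dv$ and $\nabla\Delta^{-1}\Delta_j\dv\dv$, which act on $E_k$, have norm $O(2^j)$. Altogether,
\begin{equation*}
\|\partial_tu_j+S_{j-3}u\cdot\nabla u_j\|_{L^\infty}\leq C\Lambda\sum_{k\geq j-5}2^{j-k}\beta_k .
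\end{equation*}
We integrate along the flow of $S_{j-3}u$. With $b_j:=2^j\beta_j$, this gives
\begin{equation*}
b_j(t)\leq b_j(0)+C\Lambda\int_0^t\sum_{k\geq j-5}4^{j-k}b_k(s)\,ds\qquad(j\geq10).
\end{equation*}
For $R\geq1$ let $y_R(t):=\sup_j\min(\lambda_j,R)\,b_j(t)$, which is at most $C\Lambda R$. For $k\geq j-5$ we have $\min(\lambda_j,R)\leq32\min(\lambda_k,R)$, and the indices $j<10$ contribute at most $C\Lambda$. Therefore
\begin{equation*}
y_R(t)\leq C\big(\Lambda+\|Du_0\|_\delta\big)+C\Lambda\int_0^ty_R(s)\,ds,
\end{equation*}
with $C$ independent of $R$. Gronwall's lemma and the limit $R\to\infty$ give
\begin{equation*}
\|Du(t)\|_\delta\leq C\big(\Lambda+\|Du_0\|_\delta\big)e^{C\Lambda t},
\end{equation*}
which is the desired bound. \qed

\end{document}
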